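\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\D}{{\mathcal D}^\bullet}
\newcommand{\DS}{\omega^\bullet}
\newcommand{\E}{E^\bullet}
\newcommand{\I}{I^\bullet}
\newcommand{\M}{M^\bullet}
\newcommand{\N}{N^\bullet}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cHom}{{\mathcal H}om}
\newcommand{\cExt}{{\mathcal E}xt}
\newcommand{\Gr}{{}^*\mathrm{Mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\supp}{supp}

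\begin{document}
\title[A short proof of Yanagawa's duality theorem]
{Graded modules, sheaves, and a short proof of Yanagawa's duality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yanagawa attached a sheaf $M^+$ on a polytope to each squarefree module $M$
over a normal semigroup ring, and proved that this construction turns local
duality into Poincar\'e-Verdier duality. We give a short proof of his theorem.
The stalks of $M^+$ are the degree $0$ parts of the monomial localizations of
$M$. Hence $(-)^+$ extends to an exact functor on all $\ZZ^n$-graded modules,
and can be applied to the injective resolution of the canonical module.
This reduces the theorem to duality of vector spaces on a single open face.
The argument works for all finitely generated $\ZZ^n$-graded modules,
squarefree or not.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this note is to simplify the proof of the main theorem of
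Yanagawa's paper \cite{Y2}, which compares two dualities attached to a normal
semigroup ring. The idea is already visible over a polynomial ring, so we
describe that case first. The later sections treat the general case.

Let $S=k[x_1,\ldots,x_n]$ with $k$ a field, and let $B$ be the simplex with
vertices $1,\ldots,n$. A simplicial complex $\Delta$ on these vertices has a
Stanley-Reisner ring $k[\Delta]$ and a geometric realization
$j:|\Delta|\to B$. Each of the two has a dualizing complex, written
$\DS_{k[\Delta]}$ and $\D_{|\Delta|}$ respectively. Yanagawa defined a sheaf
$M^+$ on $B$ for every squarefree $S$-module $M$. His
\cite[Theorem~4.2]{Y2} says that
\begin{equation}\label{main}
R\cHom(\,j^*(\M)^+,\ \D_{|\Delta|}\,)\cong
j^*\bigl(R\Hom_{k[\Delta]}(\M,\DS_{k[\Delta]})^+\bigr)
\end{equation}
for every bounded complex $\M$ of squarefree $k[\Delta]$-modules.

The proof in \cite{Y2} stays inside the category of squarefree modules.
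It uses an equivalence of derived categories, finite projective resolutions in
that category, the Cohen-Macaulay property of the projectives, and a formula
for their canonical duals. The sheaf-theoretic duals of the projectives are
then computed by Poincar\'e duality on small open sets. A second route is taken
in \cite{Y3} and \cite{OY}. There the algebraic dual is written as an explicit
complex and matched with Shepard's description \cite{Sh} of the Verdier dual
of a cellular sheaf, which is quoted. Sancho de Salas and Torres Sancho
\cite{ST} prove a related theorem for the poset of subsets of
$\{1,\ldots,n\}$, which takes the place of $B$.

We use neither the homological theory of squarefree modules nor Shepard's
theorem. Our starting point is that the stalk of $M^+$ at an interior point
$p$ of a face $F$ is
$$(M^+)_p=\bigl[\,M[\,x_i^{-1}\mid i\in F\,]\,\bigr]_0 .$$
The right side makes sense for every $\ZZ^n$-graded module, and is exact in
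$M$. So we may apply $(-)^+$ to the graded injective resolution $\E$ of
$K_S[n-1]$, where $K_S$ is the canonical module, although the terms of $\E$
are not squarefree. By exactness, the result is $\D_B$. Next, evaluation gives
a map of complexes
$$\Hom^\bullet_S(\M,\E)^+\longrightarrow \cHom^\bullet((\M)^+,(\E)^+).$$
Each indecomposable summand of a term of $\E$ becomes the direct image of the
constant sheaf on one open face. Adjunction then shows that the map is bijective
and that its target computes $R\cHom$ (Lemma~\ref{key}). This proves
\eqref{main}, and does so for all bounded complexes of finitely generated
$\ZZ^n$-graded $k[\Delta]$-modules (Theorem~\ref{duality}).

The proof consists of Lemmas~\ref{stalk}, \ref{face} and \ref{key}.
Apart from general sheaf theory, it relies only on the textbook descriptions of
$\E$ and $\D_B$, which \cite{Y2} uses as well.
Proposition~\ref{dictionary} checks that our conventions agree with those of
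\cite{Y2}. As by-products, we extend Yanagawa's formulas for local cohomology
and for global duality beyond the squarefree case
(Theorem~\ref{cohomology}, Corollaries~\ref{compact} and \ref{global}).

\section*{Acknowledgments}
Several ideas below are borrowed. Taking degree $0$ parts of localizations is
Serre's construction of sheaves on $\operatorname{Proj}$, and the analogy
between that construction and $(-)^+$ is pointed out in \cite{Y2}. The same
localizations are the usual tool for computing local cohomology over semigroup
rings; see \cite[\S6.3]{BH} and \cite{MY}. The two sides of Lemma~\ref{key}
have been computed separately in other settings: for cellular sheaves in
\cite{Sh}, \cite[\S4]{Y3} and \cite[\S12.2]{Cu}, and for squarefree modules in
\cite[\S3]{Y4}. These are the closest precedents of our argument. The passage
from $B$ to $|\Delta|$, and the exact sequence used for
Theorem~\ref{cohomology}, follow \cite{Y2}. What we add is the use of $(-)^+$
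on all graded modules, which lets the evaluation map compare the two dualities
directly.

\section{Preliminaries}
Fix a field $k$ and a pointed rational polyhedral cone $C\subset\RR^n$ of
dimension $n\geq1$. Put $Q=C\cap\ZZ^n$ and
$A=k[Q]=\bigoplus_{\ba\in Q}k\,x^\ba$, and let $\m$ be the ideal spanned by the
$x^\ba$ with $\ba\ne0$. Every semigroup ring considered in \cite{Y2} has this
form. We write $L$ for the set of faces of $C$, including $\{0\}$ and $C$, and
$\supp(p)$ for the smallest face containing a point $p\in C$.

Choose a linear form which is positive on $C\setminus\{0\}$, and let
$B\subset C$ be the polytope on which it equals $1$. For $F\in L$, put
$|F|=F\cap B$ and let $|F|^\circ$ be its relative interior. Both sets are empty
for $F=\{0\}$. The union $U_F$ of the $|G|^\circ$ with $G\supset F$ is open in
$B$. An order ideal $\Delta\subset L$ determines a closed set and a ring,
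$$|\Delta|=\bigcup_{F\in\Delta}|F|,\qquad
k[\Delta]=A/(\,x^\ba\mid \supp(\ba)\notin\Delta\,).$$
When $\Delta$ consists of the faces of $F$, we denote this ring by $k[F]$.
It is isomorphic to $k[Q\cap F]$.

``Graded'' always means $\ZZ^n$-graded, and $\Gr$ is the category of graded
$A$-modules with maps of degree $0$. Shifts are given by
$M(\ba)_\bb=M_{\ba+\bb}$, and $(-)^\vee$ is the dual vector space.
The {\it $Q$-graded part} of $M$ is the submodule
$\bigoplus_{\ba\in Q}M_\ba$, and $M$ is {\it $Q$-graded} if it equals this
submodule. Following \cite{Y1}, a finitely generated $Q$-graded module $M$ is
{\it squarefree} if $x^\bb:M_\ba\to M_{\ba+\bb}$ is bijective whenever
$\ba\in Q$ and $\bb\in Q\cap\supp(\ba)$.

For $F\in L$ and $M\in\Gr$, set
$$T_F=\{\,x^\bb\mid\bb\in Q\cap F\,\},\qquad M_{(F)}=[\,T_F^{-1}M\,]_0 .$$
Thus $M_{(F)}$ consists of the fractions $y/x^\bb$ with $\bb\in Q\cap F$ and
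$y\in M_\bb$. It is an exact functor of $M$, and there are localization maps
$M_{(F)}\to M_{(G)}$ for $F\subset G$. If $M$ is finitely generated, then
$\dim_kM_{(F)}<\infty$, because the graded components of $T_F^{-1}A$ have
dimension at most $1$.

Let $E_F$ be the graded dual of $T_F^{-1}A$, so that
$[E_F]_\ba=([T_F^{-1}A]_{-\ba})^\vee$ and $(E_F)_{(F)}=[E_F]_0=k$.
There is a natural bijection
\begin{equation}\label{universal}
\Hom_{\Gr}(M,E_F)\longrightarrow (M_{(F)})^\vee,\qquad f\longmapsto f_{(F)} .
\end{equation}
Its inverse sends $\phi$ to the map $f$ with $f(y)(r)=\phi(ry)$ for
$y\in M_\ba$ and $r\in[T_F^{-1}A]_{-\ba}$. In particular, $E_F$ is injective
in $\Gr$.

\begin{dfn}
A graded module is {\it concentrated at $F$} if $x^\ba$ acts on it bijectively
for $\ba\in Q\cap F$, and locally nilpotently for $\ba\in Q\setminus F$.
\end{dfn}

The module $E_F$ is concentrated at $F$. Indeed, it is a $T_F^{-1}A$-module,
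and if $\ell$ is a linear form vanishing on $F$ and positive on $C\setminus F$,
then $E_F$ lives in degrees where $\ell\leq0$. Being concentrated at $F$ is
preserved by shifts, by direct sums, and by $\Hom_A(M,-)$ for a finitely
generated graded module $M$.

We quote the following standard facts. All sheaves are sheaves of $k$-vector
spaces, $\Sh(X)$ is the category of sheaves on $X$, and $\D_X$ is the
dualizing complex of $X$ over $k$. For a vector space $V$, we write
$\underline V$ for a constant sheaf with value $V$. For a locally closed set
$Z\subset B$, we write $V_Z$ for the constant sheaf on $Z$ extended by zero to
$B$.

\begin{itemize}
\item[(A)] (\cite[\S6.3]{BH}, \cite[\S12.2]{MS}.)
The canonical module $K_A$ is the ideal spanned by the $x^\ba$ with
$\supp(\ba)=C$. The minimal injective resolution of $K_A[n-1]$ in $\Gr$ is the
complex $\E$ with
$$E^i=\bigoplus_{\dim F=1-i}E_F ,$$
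whose differential consists of the duals of the localization maps, with signs
given by an incidence function on $L$.

\item[(B)] (\cite[V.3 and VI.3]{Iv}.)
The polytope $B$ is a closed ball with interior $B^\circ=|C|^\circ$, and
$\D_B\cong k_{B^\circ}[n-1]$.

\item[(C)] (\cite[\S\S2.6, 2.7, 3.1]{KS}.)
A constant sheaf on a convex set has no higher cohomology. For the inclusion
$h:Z\to B$ of a locally closed set, and bounded complexes $\cF$ on $B$ and
$\cG$ on $Z$, there are natural isomorphisms
\begin{align}
R\cHom(\cF,Rh_*\cG)&\cong Rh_*R\cHom(h^*\cF,\cG),\label{adj1}\\
R\cHom(h_!\cG,\D_B)&\cong Rh_*R\cHom(\cG,\D_Z).\label{adj2}
\end{align}
\end{itemize}

The graded dualizing complex of $k[\Delta]$, with the shift used in \cite{Y2},
is $\DS_{k[\Delta]}=\Hom_A(k[\Delta],\E)$. Its terms are injective graded
$k[\Delta]$-modules. Hence, for a bounded complex $\M$ of finitely generated
graded $k[\Delta]$-modules,
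\begin{equation}\label{rings}
R\Hom_{k[\Delta]}(\M,\DS_{k[\Delta]})\cong
\Hom^\bullet_{k[\Delta]}(\M,\DS_{k[\Delta]})\cong\Hom_A^\bullet(\M,\E).
\end{equation}

\section{Sheaves associated with graded modules}
For an open set $U\subset B$, let $F(U)$ be the face
$\bigcap_{p\in U}\supp(p)$, with $F(\emptyset)=C$. If $U'\subset U$, then
$F(U)\subset F(U')$.

\begin{dfn}
For $M\in\Gr$, let $M^+\in\Sh(B)$ be the sheaf associated with the presheaf
$U\mapsto M_{(F(U))}$, whose restrictions are the localization maps.
\end{dfn}

\begin{lem}\label{stalk}
\begin{itemize}
\item[(1)] The restriction of $M^+$ to $|F|^\circ$ is the constant sheaf with
value $M_{(F)}$. In particular, $(-)^+:\Gr\to\Sh(B)$ is exact.
\item[(2)] If $M$ is squarefree, then $M^+$ is naturally isomorphic to the
sheaf defined in \cite[\S3]{Y2}.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $p\in|F|^\circ$. Every open set $U$ with $p\in U\subset U_F$ has
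$F(U)=F$. So the space $M_{(F)}$ of sections of the presheaf over $U_F$ maps
bijectively onto the stalk at each such $p$.

(2) Choose $\ba(F)\in Q$ with support $F$ for each $F\in L$. Yanagawa's sheaf
has stalk $M_{\ba(F)}$ along $|F|^\circ$. Its sections near a point of
$|F|^\circ$ are the maps $q\mapsto\varphi_{\supp(q),F}(y)$ with
$y\in M_{\ba(F)}$, where $\varphi_{G,F}:M_{\ba(F)}\to M_{\ba(G)}$ is determined
for $G\supset F$ by $x^{\ba(F)}\varphi_{G,F}(y)=x^{\ba(G)}y$.

Since $x^\bb:M_{\ba(F)}\to M_{\ba(F)+\bb}$ is bijective for all
$\bb\in Q\cap F$, the map $y\mapsto y/x^{\ba(F)}$ is a bijection
$M_{\ba(F)}\to M_{(F)}$. These bijections turn $\varphi_{G,F}$ into the
localization map. So the two sheaves have the same stalks and the same local
sections.
\end{proof}

Being exact, $(-)^+$ induces a functor $D^b(\Gr)\to D^b(\Sh(B))$, computed term
by term. Note also that $y\mapsto y/1$ gives a natural map
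$M_0\to\Gamma(B,M^+)$.

\begin{lem}\label{face}
Let $F\in L$, and let $h:|F|^\circ\to B$ be the inclusion.
\begin{itemize}
\item[(1)] $Rh_*\underline V\cong V_{|F|}$ for every vector space $V$.
\item[(2)] If $N$ is concentrated at $F$, then $N^+\cong(N_0)_{|F|}$.
\end{itemize}
\end{lem}

\begin{proof}
(1) A small open ball around $p\in B$ meets $|F|^\circ$ in a convex set, which
is non-empty exactly when $p\in|F|$. Now use the first statement of (C).

(2) On the stalks over $|G|^\circ$, the natural map $(N_0)_B\to N^+$ is
$N_0\to N_{(G)}$. If $G\subset F$, this is bijective, since $T_G$ acts
bijectively on $N$. Otherwise some element of $T_G$ acts locally nilpotently,
and $N_{(G)}=0$.
\end{proof}

The rest of this section extends \cite[Theorems~3.3 and 3.5]{Y2}. It is not
needed for Theorem~\ref{duality}.

\begin{thm}\label{cohomology}
For every $M\in\Gr$, we have $H^i(B,M^+)\cong[H^{i+1}_\m(M)]_0$ for $i\geq1$,
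and there is an exact sequence
$$0\to[H^0_\m(M)]_0\to M_0\to H^0(B,M^+)\to[H^1_\m(M)]_0\to0 .$$
\end{thm}

\begin{proof}
Let $N$ be concentrated at $F$. If $F=\{0\}$, then $\Gamma_\m(N)=N$ and
$N^+=0$. Otherwise $\Gamma_\m(N)=0$, and $N^+\cong(N_0)_{|F|}$ with $|F|$ convex,
closed and non-empty. In both cases $N^+$ has no higher cohomology, and
\begin{equation}\label{ses}
0\to[\Gamma_\m(N)]_0\to N_0\to\Gamma(B,N^+)\to0
\end{equation}
is exact. Every injective object of $\Gr$ is a direct sum of shifts of the
$E_F$ (\cite{GW}, \cite[Chapter~11]{MS}), hence a finite direct sum of modules
concentrated at faces. Apply \eqref{ses} to an injective resolution $\I$ of
$M$. Since $(\I)^+$ is an acyclic resolution of $M^+$, the long exact
cohomology sequence gives both assertions.
\end{proof}

\begin{cor}\label{compact}
Let $M$ be $Q$-graded, $0\ne\ba\in Q$ and $F=\supp(\ba)$. Then
$H^i_c(U_F,M^+|_{U_F})\cong[H^{i+1}_\m(M)]_{-\ba}$ for all $i\geq0$.
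\end{cor}

\begin{proof}
If $\ba\in G$, then $x^\ba:M(-\ba)_{(G)}\to M_{(G)}$ is bijective. If
$\ba\notin G$, then $\bb-\ba\notin Q$ for all $\bb\in Q\cap G$, so
$M(-\ba)_{(G)}=0$. Hence $M(-\ba)^+$ is the extension by zero of $M^+|_{U_F}$
to the compact space $B$. Apply Theorem~\ref{cohomology} to $M(-\ba)$, whose
degree $0$ component vanishes.
\end{proof}

\section{Comparison with Poincar\'e-Verdier duality}
Let $M,N\in\Gr$ with $M$ finitely generated. The evaluation pairings
$$\Hom_A(M,N)_{(F)}\otimes_kM_{(F)}\longrightarrow N_{(F)},\qquad
\frac{f}{x^\ba}\otimes\frac{y}{x^\bb}\longmapsto\frac{f(y)}{x^{\ba+\bb}}$$
commute with the localization maps. So they define a morphism of sheaves
$$\theta:\Hom_A(M,N)^+\longrightarrow\cHom(M^+,N^+),$$
natural in $M$ and $N$. It sends the global section given by a map $f:M\to N$
of degree $0$ to $f^+$.

\begin{lem}\label{key}
Let $M\in\Gr$ be finitely generated, and let $F\in L$. Then
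$\cExt^q(M^+,E_F^+)=0$ for $q>0$, and
$\theta:\Hom_A(M,E_F)^+\to\cHom(M^+,E_F^+)$ is an isomorphism.
\end{lem}

\begin{proof}
Both $E_F$ and $\Hom_A(M,E_F)$ are concentrated at $F$. If $F=\{0\}$, their
sheaves vanish by Lemma~\ref{face}~(2), and we are done. Let $F\neq\{0\}$, let
$h:|F|^\circ\to B$ be the inclusion, and put $V=M_{(F)}$, a finite dimensional
space. We have $E_F^+\cong Rh_*\underline k$ by Lemma~\ref{face}, and
$h^*M^+\cong\underline V$ by Lemma~\ref{stalk}~(1). So \eqref{adj1} and
Lemma~\ref{face}~(1) give
$$R\cHom(M^+,E_F^+)\cong Rh_*R\cHom(\underline V,\underline k)
\cong Rh_*\underline{V^\vee}\cong(V^\vee)_{|F|}.$$
This proves the vanishing. Together with Lemma~\ref{face}~(2), it also shows
that the source and the target of $\theta$ are constant sheaves on the
connected set $|F|$, extended by zero. It is therefore enough to check $\theta$
on global sections. There it sends $f\in\Hom_{\Gr}(M,E_F)$ to $f^+$, which the
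displayed isomorphism identifies with $h^*f^+=f_{(F)}\in V^\vee$. This is the
bijection \eqref{universal}.
\end{proof}

\begin{thm}\label{duality}
Let $\Delta\subset L$ be an order ideal, and $j:|\Delta|\to B$ the inclusion.
For every bounded complex $\M$ of finitely generated graded
$k[\Delta]$-modules, there is an isomorphism
$$R\cHom(\,j^*(\M)^+,\ \D_{|\Delta|}\,)\cong
j^*\bigl(R\Hom_{k[\Delta]}(\M,\DS_{k[\Delta]})^+\bigr)$$
in $D^b(\Sh(|\Delta|))$, natural in $\M$.
\end{thm}

\begin{proof}
By (A), the space $(K_A)_{(F)}$ is $k$ for $F=C$ and $0$ for all other faces.
Hence $K_A^+\cong k_{B^\circ}$. The exactness of $(-)^+$ and (B) now give
$$(\E)^+\cong K_A^+[n-1]\cong\D_B .$$

The complexes $\M$ and $\E$ are bounded, and each $E^i$ is a finite direct sum
of modules $E_F$. By Lemma~\ref{key}, the natural map $\theta$ is an isomorphism
of complexes
$$\Hom_A^\bullet(\M,\E)^+\cong\cHom^\bullet((\M)^+,(\E)^+).$$
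By the same lemma, there are no higher $\cExt$ sheaves from a term of $(\M)^+$
to a term of $(\E)^+$, so the right side computes $R\cHom((\M)^+,(\E)^+)$.
In view of \eqref{rings}, we obtain
\begin{equation}\label{onB}
R\Hom_{k[\Delta]}(\M,\DS_{k[\Delta]})^+\cong R\cHom((\M)^+,\D_B).
\end{equation}

If $G\notin\Delta$, then some element of $T_G$ is zero in $k[\Delta]$, so
$(\M)_{(G)}=0$. Thus $(\M)^+\cong j_*j^*(\M)^+$. Since $j_*=j_!$ is exact,
\eqref{adj2} identifies the right side of \eqref{onB} with
$j_*R\cHom(j^*(\M)^+,\D_{|\Delta|})$. Restricting to $|\Delta|$ finishes the
proof.
\end{proof}

In \cite{Y2}, the functor $(-)^+$ is available only for squarefree modules.
For this reason, $\DS_{k[\Delta]}$ is replaced there by its $Q$-graded part, and
the $R\Hom$ in \eqref{main} by a complex of squarefree modules isomorphic to it
in $D^b(\Gr)$. Such replacements do not affect Theorem~\ref{duality}, since our
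functor is defined on all of $D^b(\Gr)$. That they are possible is known
(\cite{Y2}, \cite[\S3]{Y4}). We include a proof so as not to depend on those
papers.

\begin{prop}\label{dictionary}
Let $\M$ be a bounded complex of squarefree modules. Then the $Q$-graded part
of $\Hom_A^\bullet(\M,\E)$ consists of squarefree modules, and its inclusion
is a quasi-isomorphism.
\end{prop}

\begin{proof}
By induction on the length of $\M$, we may assume that it is a single module
$M$. For $\ba\in Q\setminus F$ and $\bb\in Q\cap F$ we have $M_{\bb-\ba}=0$, so
$[\Hom_A(M,E_F)]_\ba\cong(M(-\ba)_{(F)})^\vee=0$ by \eqref{universal}. As $T_F$
acts bijectively on $\Hom_A(M,E_F)$, the $Q$-graded part of this module is
$(M_{(F)})^\vee\otimes_kk[F]$, which is squarefree. In particular, the
$Q$-graded part of $E_F$ is $k[F]$.

Call a squarefree module $M$ {\it good} if $\Hom_A(M,\E)$ is exact in all
degrees $\ba\notin Q$. We must show that every $M$ is good. If two terms of a
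short exact sequence are good, then so is the third. Each $k[F]$ is good.
Indeed, $\Hom_A(k[F],E_G)$ is the graded dual of $T_G^{-1}k[F]$, which vanishes
unless $G\subset F$. So $\Hom_A(k[F],\E)$ is the complex of (A) for the ring
$k[F]$, and its only cohomology is an ideal of $k[F]$. (For $F=\{0\}$, the
complex has the single term $k$.)

Now use induction on the size of the order ideal $\Sigma$ generated by the
faces $G$ with $M_{(G)}\neq0$. If $\Sigma$ is empty, then $M=0$, since
$M_\ba\cong M_{(\supp(\ba))}$ for $\ba\in Q$ as in Lemma~\ref{stalk}~(2).
Otherwise let $F$ be maximal in $\Sigma$. By \eqref{universal}, there is a map
$M\to M_{(F)}\otimes_kE_F$ inducing the identity of $M_{(F)}$. As $M$ is
$Q$-graded, it factors through a map $g:M\to M_{(F)}\otimes_kk[F]$. The kernel
and the cokernel of $g$ are squarefree, directly from the definition, and their
order ideals lie in $\Sigma\setminus\{F\}$. So both are good. Hence the image
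of $g$ is good, and so is $M$.
\end{proof}

Taking $\M=k[\Delta]$ justifies the first replacement, and \eqref{rings} then
justifies the second. By Lemma~\ref{stalk}~(2), Theorem~\ref{duality}
for complexes of squarefree modules is thus exactly \cite[Theorem~4.2]{Y2}.
We end with the two companion statements, \cite[Corollary~4.3]{Y2} and
formula (4.3) of that paper.

\begin{cor}\label{global}
We have $\D_{|\Delta|}\cong j^*(\DS_{k[\Delta]})^+$. Moreover, if $\M$ is as in
Theorem~\ref{duality} and the complex $[\M]_0$ is exact, then for all $i$
$$\Ext^i_{\Sh(|\Delta|)}(\,j^*(\M)^+,\ \D_{|\Delta|}\,)\cong
[\,\Ext^i_{k[\Delta]}(\M,\DS_{k[\Delta]})\,]_0 .$$
\end{cor}

\begin{proof}
For $F\in\Delta$, the element $1$ is a basis of $k[\Delta]_{(F)}$. So
$j^*k[\Delta]^+\cong\underline k$, and the first assertion is
Theorem~\ref{duality} for $\M=k[\Delta]$.

For the second, put $\N=\Hom^\bullet_A(\M,\E)$. Its terms are finite direct
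sums of modules concentrated at faces, so \eqref{ses} applies to them and their
sheaves are acyclic. By \eqref{universal} with $F=\{0\}$, the complex
$[\Gamma_\m(\N)]_0$ is a translate of the dual of $[\M]_0$, and hence is exact.
Therefore $[\N]_0\cong R\Gamma(B,(\N)^+)$. Since $(\N)^+$ is supported on
$|\Delta|$, the assertion follows from \eqref{rings} and
Theorem~\ref{duality}.
\end{proof}

\end{document}
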